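\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pw}{\mathcal{P}_{\omega_1}}
\newcommand{\Col}{\mathrm{Coll}(\omega,{<}\lambda)}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title[Universally Baire sets from the countable tower]{Universally Baire sets from the countable stationary tower alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanno derived the $\lambda$-universal Baireness of the sets of reals in $L(\R)$ from the presaturation of stationary towers with unboundedly many critical points below $\lambda$. That proof takes $\omega_1$ to be one of the critical points. We give a short proof which uses the towers with critical point $\omega_1$ and no others. The same hypothesis makes the theory of $L(\R)$ with real parameters absolute for forcing of size less than $\lambda$.
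\end{abstract}

\maketitle

\section{Introduction}

Shelah and Woodin \cite{SW} showed that large cardinals make the sets of reals in $L(\R)$ Lebesgue measurable. They also yield the stronger property of universal Baireness, due to Feng, Magidor and Woodin \cite{FMW}.

\begin{theorem}[Woodin; see \cite{L}]
For $\lambda$ a Woodin limit of Woodin cardinals, all sets of reals in $L(\R)$ are $\lambda$-universally Baire.
\end{theorem}

Such results can be proved with stationary towers. For a regular uncountable $\kappa$ and an inaccessible $\delta>\kappa$, write $\I^\kappa_\delta$ for the tower of nonstationary ideals on the sets $\mathcal P_\kappa(V_\alpha)$, $\kappa\le\alpha<\delta$. It is \emph{presaturated} if the associated forcing keeps $\delta$ regular. The next two theorems replace the Woodin cardinals by hypotheses on these towers.

\begin{theorem}[Matsubara--Usuba \cite{MU}]\label{thm:MU}
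Let $\lambda$ be weakly compact, and let $\I^{\omega_1}_\lambda$ be precipitous. Then all sets of reals in $L(\R)$ are Lebesgue measurable and have the Baire and perfect set properties.
\end{theorem}

Given an inaccessible $\lambda$, call a successor cardinal $\kappa<\lambda$ \emph{suitable} if $\I^\kappa_\lambda$ is presaturated and $\I^\kappa_\mu$ is presaturated for unboundedly many inaccessible $\mu<\lambda$.

\begin{theorem}[Tanno {\cite[Theorem 1.4]{T}}]\label{thm:T}
Let $\lambda$ be inaccessible. If the suitable cardinals are unbounded in $\lambda$ (and include $\omega_1$), then all sets of reals in $L(\R)$ are $\lambda$-universally Baire.
\end{theorem}

The parenthesis is absent from the printed statement, but the printed proof depends on it. The proof of \cite[Lemma 6.1]{T} begins by using both clauses of suitability for $\kappa=\omega_1$, and this case is not derived there from the others. So Theorem \ref{thm:T}, as displayed, is what \cite{T} proves. The variant in which $\omega_1$ need not be suitable is proved neither there nor here; see Question \ref{q}.

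We prove Theorem \ref{thm:T} in a stronger form, with every $\kappa>\omega_1$ removed from the hypothesis.

\begin{theorem}\label{main}
Let $\lambda$ be inaccessible. Suppose that $\I^{\omega_1}_\lambda$ is presaturated, and that so is $\I^{\omega_1}_\mu$ for unboundedly many inaccessible $\mu<\lambda$. Then all sets of reals in $L(\R)$ are $\lambda$-universally Baire.
\end{theorem}

Here is the source of the simplification. Let $j$ be the generic embedding and let $V[g]$ be a small generic extension. Tanno shows that $j(A)\cap V[g]$ is defined in $V[g]$ by the \emph{same} formula that defines $A$ in $V$. This takes a second generic embedding, with domain $V[g]$. To get it one needs the towers with large critical points, a duality theorem for towers, and the preservation theorems of \cite[Section 5]{T}. But to build trees it is enough that \emph{some} formula, independent of $j$, defines $j(A)\cap V[g]$ in $V[g]$. Such a formula comes at once from the homogeneity of the L\'evy collapse, and so all of that machinery can be dropped.

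The individual tools are known. The results of Section 3 appear in \cite{MU} and \cite{T}. Our short proof of Lemma \ref{factor} is a tower version of an argument of Cox and Eskew \cite[Section 3]{CE} on the antichain catching of \cite{FMS}. The use of homogeneity is Solovay's \cite{So}, and its combination with tree constructions is familiar from Woodin's derived model theory \cite{St}. The treatment of ordinal parameters is the one used in \cite{T}. Lemma \ref{tree} is a version, for a single name, of Woodin's tree production lemma (see \cite{L,St}). We prove all these steps, quoting only Facts \ref{ult}--\ref{woodin} and textbook material.

Section 2 fixes notation and states those facts. Section 3 identifies the reals added by the tower. Section 4 proves Theorem \ref{main}, and then deduces generic absoluteness for $L(\R)$, which was asked about in \cite[Question 7.2]{T}. Section 5 records what remains open.

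\section{Preliminaries}

Our general reference is \cite{J}. Reals are elements of $\omega^\omega$. The sets $V_\alpha$ are always those of the ground model.

\begin{definition}
A set $A\subseteq\R$ is \emph{$\lambda$-universally Baire} if there are trees $T$ and $U$, each on the product of $\omega$ with some set, such that $p[T]=A$, $p[U]=\R\setminus A$, and every poset of size less than $\lambda$ forces $p[T]\cup p[U]=\R$.
\end{definition}

Let $\delta$ be inaccessible. The forcing $\Q_\delta$ associated with $\I^{\omega_1}_\delta$ consists of the stationary sets $S\subseteq\Pw(V_\alpha)$ for $\omega_1\le\alpha<\delta$. For such an $S$ we have $\bigcup S=V_\alpha$. Say that a set $\sigma$ \emph{realizes} $S$ if $\sigma\cap\bigcup S\in S$. Then $S\le S'$ means that, for large enough $\alpha<\delta$, only nonstationarily many $\sigma\in\Pw(V_\alpha)$ realize $S$ without realizing $S'$.

Recall that $Z\subseteq\Pw(W)$ is stationary if and only if, for every $F\colon[W]^{<\omega}\to W$, some member of $Z$ is closed under $F$.

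\begin{fact}[see \cite{F,L}]\label{ult}
Let $\delta$ be inaccessible, let $\I^{\omega_1}_\delta$ be presaturated, and let $G$ be $\Q_\delta$-generic over $V$. The generic ultrapower gives an elementary embedding $j\colon V\to M$ into a transitive class of $V[G]$ with the following properties.
\begin{enumerate}
\item $M$ is closed under $\omega$-sequences in $V[G]$. In particular $\R^M=\R^{V[G]}$.
\item For $\alpha<\delta$, the set $j[V_\alpha]$ belongs to $M$ and is countable there. Thus $\delta=\omega_1^{V[G]}$.
\item Each element of $M$ is represented by a function in $V$ with domain $\Pw(V_\alpha)$ for some $\alpha<\delta$.
\item For $S\in\Q_\delta$, we have $S\in G$ if and only if $j[\bigcup S]\in j(S)$.
\end{enumerate}
\end{fact}

If $\bigcup S\subseteq N\subseteq V$, then $j[N]\cap\bigcup j(S)=j[\bigcup S]$. So for such $N$, item (4) says that
\begin{equation}\label{los}
S\in G\iff j[N]\text{ realizes }j(S).
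\end{equation}

In the next two facts $\lambda$ is inaccessible. A filter is \emph{small generic} if it is generic over $V$ for a poset in $V_\lambda$.

\begin{fact}[Solovay \cite{So}; see \cite{L}]\label{solovay}
Let $h$ be $\Col$-generic over $V$, and let $g\in V[h]$ be small generic. Then $V[h]$ is a $\Col$-generic extension of $V[g]$. Hence, by weak homogeneity, a statement with parameters in $V[g]$ holds in $V[h]$ if and only if $\Col$ forces it over $V[g]$.
\end{fact}

\begin{fact}[Woodin; see {\cite[Section 3.1]{L}}]\label{woodin}
Let $V[G]$ be a generic extension in which $\lambda=\omega_1$ and each real lies in $V[g]$ for some small generic $g\in V[G]$. Then some further generic extension contains a $\Col$-generic $h$ over $V$ with $\R^{V[h]}=\R^{V[G]}$.
\end{fact}

\section{Tower forcing}

From now on $\lambda$ satisfies the hypothesis of Theorem \ref{main}. The letter $G$ denotes a $\Q_\lambda$-generic filter over $V$, and $j\colon V\to M$ is its embedding.

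\begin{lemma}\label{factor}
Let $\mu<\lambda$ be inaccessible with $\I^{\omega_1}_\mu$ presaturated. Every $S\in\Q_\mu$ has an extension $Z\in\Q_\lambda$ which forces that $G\cap\Q_\mu$ is $\Q_\mu$-generic over $V$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of countable $\sigma\subseteq V_{\mu+1}$ such that $\sigma$ realizes $S$ and, for each dense $D\subseteq\Q_\mu$ with $D\in\sigma$, the set $\sigma$ realizes some member of $D\cap\sigma$.

To see that $Z$ is stationary, fix $F\colon[V_{\mu+1}]^{<\omega}\to V_{\mu+1}$. Take a $\Q_\mu$-generic $H\ni S$, with embedding $i\colon V\to M_H$. In $V[H]$ the set $\bigcup Y$ is countable for every $Y\in\Q_\mu$. So by closing off in $V[H]$ we get a countable $N\subseteq V_{\mu+1}$ such that
\begin{itemize}
\item $S\in N$ and $N$ is closed under $F$;
\item $N$ meets $D\cap H$ for each dense $D\subseteq\Q_\mu$ in $N$;
\item $\bigcup Y\subseteq N$ for each $Y\in N\cap\Q_\mu$.
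\end{itemize}
By Fact \ref{ult}(1), $i[N]$ belongs to $M_H$ and is countable there. It is closed under $i(F)$. By \eqref{los} it realizes $i(Y)$ for all $Y\in N\cap H$, so $i[N]\in i(Z)$. By elementarity, some member of $Z$ is closed under $F$.

Thus $Z\in\Q_\lambda$ and $Z\le S$. Suppose that $Z\in G$, so that $j[V_{\mu+1}]\in j(Z)$. If $D\in V$ is dense in $\Q_\mu$, then $j(D)\in j[V_{\mu+1}]$. Hence $j[V_{\mu+1}]$ realizes $j(Y)$ for some $Y\in D$, and $Y\in G$ by \eqref{los}. So the filter $G\cap\Q_\mu$ is generic.
\end{proof}

\begin{cor}\label{reals}
For every $G$, some generic extension of $V[G]$ contains a $\Col$-generic $h$ over $V$ with $\R^{V[h]}=\R^{V[G]}=\R^M$.
\end{cor}

\begin{proof}
By Lemma \ref{factor} and density, $G\cap\Q_\mu$ is $\Q_\mu$-generic for unboundedly many $\mu<\lambda$. Given a real $\dot x_G$, choose $S_n\in G$ deciding $\dot x(n)$ for each $n$. As $\lambda$ is regular in $V[G]$, one of these $\mu$ has $S_n\in\Q_\mu$ for all $n$. Then $\dot x_G\in V[G\cap\Q_\mu]$. Now apply Facts \ref{ult} and \ref{woodin}.
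\end{proof}

\section{Main Theorem}

We first show that a small generic extension can compute its part of $j(A)$ without knowing $G$.

\begin{lemma}\label{invariant}
Let $A\in L(\R)$ be a set of reals. There is a formula $\psi$, with parameters in $V$, such that for every $G$, every small generic $g\in V[G]$ and every real $x\in V[g]$,
\[
x\in j(A)\iff V[g]\models\psi(x).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the class of strong limit cardinals of cofinality greater than $\lambda$. Every $j$ fixes every $\gamma\in\Gamma$. Indeed, the functions into $\gamma$ from Fact \ref{ult}(3) are bounded, so $j(\gamma)=\sup j[\gamma]$. For $\beta<\gamma$, fewer than $\gamma$ of them map into $\beta$. Since $\gamma$ remains a cardinal in $V[G]$, this gives $j(\beta)<\gamma$.

Next we define $A$ from parameters fixed by $j$. Say $A\in L_\beta(\R)$, and take $\theta\in\Gamma$ such that $\Gamma\cap\theta$ has order type at least $\beta$. Let $X$ be the set of elements definable in $L_\theta(\R)$ from parameters in $\R\cup(\Gamma\cap\theta)$. There is a surjection of $\theta\times\R$ onto $L_\theta(\R)$ definable over $L_\theta(\R)$. So a witness to an existential statement can be defined by fixing a real and minimizing an ordinal, and therefore $X\prec L_\theta(\R)$. By condensation, $X$ collapses to some $L_{\bar\theta}(\R)$ with $\bar\theta\ge\beta$. The collapse fixes sets of reals, because $\R\subseteq X$. Hence $A\in X$, that is,
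\[
A=\{x\in\R\mid L_\theta(\R)\models\varphi(x,a)\}
\]
for a formula $\varphi$ and a finite tuple $a$ from $\R\cup(\Gamma\cap\theta)$. Let $\psi(x)$ be the statement
\[
\Vdash_{\Col}\ \text{``}L_\theta(\R)\models\varphi(x,a)\text{''}.
\]

Given $G$, $g$ and $x$, take $h$ from Corollary \ref{reals}. The filter $g$ is hereditarily countable in $V[G]$. It is therefore coded by a real, and so $g\in V[h]$. Since $j$ fixes $\theta$ and $a$,
\[
x\in j(A)\iff L_\theta(\R^{V[h]})\models\varphi(x,a)\iff V[g]\models\psi(x),
\]
where the second equivalence is Fact \ref{solovay}.
\end{proof}

The second lemma builds a tree for one name at a time.

\begin{lemma}\label{tree}
Let $A\subseteq\R$, let $\bP\in V_\lambda$ be a poset, and let $\tau$ be a $\bP$-name for a real. Suppose that $\tau_g\in j(A)$ for every $G$ and every $g\in V[G]$ which is $\bP$-generic over $V$. Then there is a tree $T$ on $\omega\times\bP$ with $p[T]\subseteq A$ and $\Vdash_\bP\tau\in p[T]$.
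\end{lemma}

\begin{proof}
Fix an uncountable limit ordinal $\alpha<\lambda$ with $\bP\in V_\alpha$. Say that $\sigma\in\Pw(V_\alpha)$ \emph{produces} a real $x$ if there is a sequence $p_0\ge p_1\ge\cdots$ in $\bP\cap\sigma$ such that
\begin{itemize}
\item $p_n\Vdash\tau(n)=x(n)$ for all $n$;
\item each dense open subset of $\bP$ which belongs to $\sigma$ contains some $p_n$.
\end{itemize}

Let $S$ be the set of those $\sigma$ which produce a real outside $A$. We claim that $S$ is nonstationary. Otherwise take $G\ni S$, so that $j[V_\alpha]\in j(S)$. Then in $M$ the set $j[V_\alpha]$ produces, with respect to $j(\bP)$ and $j(\tau)$, a real $x\notin j(A)$. The witnessing sequence lies in $j[V_\alpha]$, so it has the form $\langle j(p_n)\mid n<\omega\rangle$. By elementarity, the $p_n$ descend in $\bP$, they meet every dense open set of $V$, and $p_n\Vdash\tau(n)=x(n)$. They generate a $\bP$-generic filter $g\in V[G]$ with $\tau_g=x\notin j(A)$, contrary to the hypothesis.

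Fix a club $C\subseteq\Pw(V_\alpha)$ disjoint from $S$. By recursion on the length of $s\in\bP^{<\omega}$, choose $\sigma_s\in C$ which contains the terms of $s$ and includes $\sigma_t$ for each proper initial segment $t$ of $s$. Let $\langle D_{s,k}\mid k<\omega\rangle$ list $\bP$ together with the dense open subsets of $\bP$ belonging to $\sigma_s$. Let $T$ consist of the pairs $(u,s)\in\omega^{<\omega}\times\bP^{<\omega}$ of equal length such that $s$ is descending and, for each $n<|s|$,
\[
s(n)\Vdash\tau(n)=u(n)\qquad\text{and}\qquad s(n)\in\bigcap_{m,k\le n}D_{s\res m,\,k}.
\]

If $(x,f)$ is a branch of $T$ in $V$, then $\sigma=\bigcup_m\sigma_{f\res m}$ belongs to $C$, and $f$ witnesses that $\sigma$ produces $x$. As $\sigma\notin S$, we have $x\in A$.

If $g$ is $\bP$-generic, choose a descending sequence $f(0),f(1),\dots$ in $g$ by recursion. At step $n$ we need only decide $\tau(n)$ and meet finitely many dense open sets of $V$, which are determined by $f\res n$. Then $(\tau_g,f)$ is a branch of $T$.
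\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in L(\R)$ be a set of reals, and take $\psi$ from Lemma \ref{invariant}. Lemma \ref{tree} applies to every pair $(\bP,\tau)\in V_\lambda$ such that $\bP$ forces that $\tau$ is a real satisfying $\psi$. Let $T$ be the union of the resulting trees, made disjoint by tagging each second coordinate with $(\bP,\tau)$. Then $p[T]\subseteq A$. In the same way, $\neg\psi$ and $\R\setminus A$ give a tree $U$ with $p[U]\subseteq\R\setminus A$.

Let $g$ be generic for a poset $\bP$ of size less than $\lambda$, and let $x\in V[g]$ be a real. We may assume that $\bP\in V_\lambda$ and that $x=\tau_g$ for a name $\tau\in V_\lambda$ for a real. Restricting to a condition in $g$, we may also assume that $\bP$ forces $\psi(\tau)$ or forces $\neg\psi(\tau)$. Thus in $V[g]$,
\begin{equation}\label{cover}
\psi(x)\Rightarrow x\in p[T],\qquad \neg\psi(x)\Rightarrow x\in p[U].
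\end{equation}
So $p[T]\cup p[U]=\R$ in $V[g]$. Taking $\bP$ trivial gives the same in $V$, whence $p[T]=A$ and $p[U]=\R\setminus A$.
\end{proof}

This completes the proof. We add two consequences.

\begin{cor}\label{absolute}
Under the hypothesis of Theorem \ref{main}, if $g$ is small generic, then $L(\R)^V$ and $L(\R)^{V[g]}$ satisfy the same sentences with parameters in $\R^V$.
\end{cor}

\begin{proof}
Absorb $g$ into a $\Col$-generic extension $V[h]$ of $V$, and put $\R^*=\R^{V[h]}$. Let $W$ be $V$ or $V[g]$. It suffices to show that $L(\R^W)$ and $L(\R^*)$ agree on any given sentence with parameters in $\R^W$. With $\Gamma$ as above, choose $\theta\in\Gamma$ such that $\Gamma\cap\theta$ has order type $\theta$ and the sentence reflects to level $\theta$ in both models.

Let $B\subseteq\R^*$ be definable over $L_\theta(\R^*)$ from parameters in $\Gamma\cap\theta$. Form $\psi$, $T$ and $U$ for the set with the same definition over $L_\theta(\R^V)$. Each real of $V[h]$ lies in a small generic extension of $V$, where $\psi$ expresses membership in $B$ by Fact \ref{solovay}. By absoluteness of well-foundedness, $p[T]$ and $p[U]$ remain disjoint in $V[h]$. So \eqref{cover} gives $B=p[T]$ in $V[h]$. Code pairs of reals by reals. By absoluteness again, if $x\in\R^W$ and $\langle x,y\rangle\in B$ for some $y\in\R^*$, then this holds for some $y\in\R^W$.

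Consider the elements of $L_\theta(\R^*)$ definable from parameters in $\R^W\cup(\Gamma\cap\theta)$. By the last paragraph, the reals among them are exactly those of $W$, and the real needed in the Tarski--Vaught argument of Lemma \ref{invariant} can always be chosen in $W$. So these elements form an elementary substructure. Its transitive collapse is $L_\theta(\R^W)$, and the result follows.
\end{proof}

\begin{remark}
This section uses only the presaturation of $\I^{\omega_1}_\lambda$ and Corollary \ref{reals}. Under the hypothesis of Theorem \ref{thm:MU}, Matsubara and Usuba prove that presaturation and verify the assumptions of Fact \ref{woodin}; see \cite[Propositions 3 and 4]{MU} and their proofs. Hence the hypothesis of Theorem \ref{thm:MU} also implies the conclusions of Theorem \ref{main} and Corollary \ref{absolute}.
\end{remark}

\section{Question}

The critical point $\omega_1$ matters in Lemma \ref{tree}, because a branch of the tree builds a countable set. A tower with critical point $\kappa>\omega_1$ would only supply a club in $\mathcal P_\kappa(V_\alpha)$. We therefore leave open the variant of Theorem \ref{thm:T} mentioned in the introduction.

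\begin{question}\label{q}
Let $\lambda$ be inaccessible, and suppose that the suitable cardinals are unbounded in $\lambda$. Must $\omega_1$ be suitable? If not, are the sets of reals in $L(\R)$ still $\lambda$-universally Baire?
\end{question}

\end{document}
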